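\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Rough integers with a divisor in an interval]{A short proof of Ford's theorem on rough integers with a divisor in a given interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: Primary 11N25; Secondary 60G50}

\begin{abstract}
Ford found the order of magnitude, uniformly in $x,y,w$, of the number of integers $n\le x$ which have a divisor in $(y,2y]$ and whose prime factors all exceed $w$. We give a short, self-contained proof of his theorem in its full range. The only facts needed about primes are the estimates of Chebyshev and Mertens. A single identity for exchangeable random variables replaces the barrier estimates for order statistics in both the upper and the lower bound.
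\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H(x,y,z)$ count the integers $n\le x$ with a divisor in $(y,z]$, and write $\log_2 y=\log\log y$. Ford \cite{F,F2} proved that
\begin{equation}\label{Hxy}
H(x,y,2y)\asymp \frac{x}{(\log y)^{\cE}(\log_2 y)^{3/2}},
\qquad \cE=1-\frac{1+\log_2 2}{\log 2},
\end{equation}
for $3\le y\le\sqrt x$, and so determined the order of magnitude in the multiplication table problem of Erd\H os. In \cite{F3} he treated $H(x,y,2y;\cR_w)$, the same count restricted to the set $\cR_w$ of positive integers whose prime factors all exceed $w$. Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{thm}[Ford {\cite[Theorem 1]{F3}}]\label{main}
Let $4\le w\le y/8$ and $y\le\sqrt x$, and put $\delta=\log_2 w/\log_2 y$. Each of the quantities
\[
H(x,y,2y;\cR_w),\qquad H(x,y,2y;\cR_w)-H(x/2,y,2y;\cR_w)
\]
has order of magnitude
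\begin{enumerate}
\item[(i)] $x/\log^2 w$, if $\delta\ge 1-1/\log 4$;
\item[(ii)] $x\delta B(w,y)(\log y)^{-\cE+\frac{\log(1-\delta)}{\log 2}}$, if $\delta<1-1/\log 4$, where
\[
B(w,y)=\min\bigl(1,(\log_2 y)^{-1/2}((1-\delta)\log 4-1)^{-1}\bigr).
\]
\end{enumerate}
The implied constants are absolute.
\end{thm}

\begin{remark}
We do not assume \eqref{Hxy}, and the proof recovers it for $y\ge32$. Take $w=4$, and allow $n$ and $a$ to have the prime factors $2$ and $3$ in the upper bound of Lemma \ref{HL}. By Lemma \ref{Lbounds}, this multiplies the sum over $a$ by at most $9$.
\end{remark}

The proof in \cite{F3} first uses sieve bounds to reduce the theorem to an average of a function $L(a)$, which measures how well spread the divisors of $a$ are. That average is then estimated separately in several ranges of $\delta$. The hardest steps are two volume estimates for uniform order statistics, quoted from \cite[Lemmas 4.9 and 13.2]{F}. For \eqref{Hxy} alone, the cycle lemma can replace the first of them \cite{F2} (see also \cite{EFG}). The second still underlies the upper bounds in the recent variants of Schlitt \cite{Sch} and of Ford, Gabdullin and Pratt \cite{FGP}. Green and Sawhney \cite{GS} obtain an asymptotic formula for the permutation analogue of \eqref{Hxy} from the finer theory of conditioned random walks.

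The proof below uses no sieve and neither volume estimate, and it treats all $\delta$ together. It differs from \cite{F3} in three ways.
\begin{enumerate}
\item[(a)] The upper bound in the reduction to $L(a)$ comes from applying Chebyshev's identity $\log n=\sum_{q\mid n}\Lambda(q)$ to a divisor and to its cofactor.
\item[(b)] To bound the average of $L(a)$ from above, we list the prime factors of $a$ in size-biased order. The partial sums $\log p_1+\cdots+\log p_j$, which \cite[Lemma 13.2]{F} is designed to control, then serve as the variables of integration.
\item[(c)] The factor $\delta$ comes, in both bounds, from the identity in Lemma \ref{shift}.
\end{enumerate}

From Ford's papers we keep the function $L(a)$, the plan of reducing to its average, the arguments for Lemmas \ref{Lbounds} and \ref{trunc}, and the second moment method for close divisors. Size-biased orderings of prime factors were used by Donnelly and Grimmett \cite{DG}, and by Arratia \cite{A}, who related their partial sums to a Poisson process. The von Mangoldt chain of \cite{ABL} is a close relative, and Haddad \cite{H} has applied Poisson--Dirichlet approximation to $H(x,y,z)$. For the maximum function, Lemma \ref{shift} is the classical argument behind the Dyson--Hunt--Kac formula \cite{K}; see also \cite{Sp}. Its use in Section \ref{sec:lower} is akin to the cyclic averaging in \cite{F2}, and to the formula for the mean reciprocal of an exponential functional \cite{BY}. Everything that we need from these sources is proved here.

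\subsection{Notation}
The letters $p,p'$ denote primes, $\tau$ is the divisor function and $\Lambda$ is von Mangoldt's function. Implied constants are absolute unless a subscript shows otherwise. The hypotheses of Theorem \ref{main} hold throughout, so $y\ge32$ and $x\ge 1024$. Put
\[
U=\log_2 w,\qquad T=\log_2 y-\log_2 w,\qquad
\kappa=\frac{U+T}{\log 2},\qquad K=\lfloor\kappa\rfloor .
\]
Then $U>0.3$, $T>0$, $K\ge1$ and $\delta=U/(U+T)$. Define
\[
D(a)=\bigcup_{d\mid a}\Bigl(\frac yd,\frac{2y}d\Bigr],\qquad
L(a)=\int_{D(a)}\frac{dt}{t}.
\]
The value $L(a)$ does not depend on $y$, and agrees with the function in \cite{F3}. Finally, let
\[
S(z)=\sum_{p\mid a\,\Rightarrow\, w<p\le z}\frac{L(a)}a,\qquad
S^*(z)=\sum_{\substack{a\le z,\ a\in\cR_w\\ a\text{ squarefree}}}\frac{L(a)}a,\qquad
Q=\sum_{k=0}^{K}\frac{(2T)^k}{k!}.
\]
The term $a=1$ shows that $S(y)\ge\log2$.

\subsection{Heuristics}
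In Section \ref{sec:local} we show that both quantities in Theorem \ref{main} are $\asymp xS(y)/\log^2y$. In Sections \ref{sec:lower} and \ref{sec:upper} we prove that
\begin{equation}\label{SQ}
S(y)\asymp\delta Q.
\end{equation}
The two cases of the theorem arise only when $Q$ is evaluated, in Lemma \ref{Q}.

The following version of Ford's heuristic motivates \eqref{SQ}, but is not used in the proof. Give $a$ the weight $\tau(a)/a$. The numbers $\log_2p-U$, for $p\mid a$, then resemble the points $t_1<\cdots<t_k$ of a Poisson process of rate $2$ on $(0,T]$. The first $j$ primes generate $2^j$ divisors, whose logarithms lie in an interval of length about $e^{U+t_j}$. So we expect $L(a)\asymp\tau(a)$ just when the walk
\begin{equation}\label{Z}
Z_0=0,\qquad Z_j=j\log2-t_j
\end{equation}
stays below $U+O(1)$. This forces $k\le\kappa+O(1)$, which accounts for $Q$. A walk which climbs to height $U$ in $\kappa$ steps should, as in the ballot problem, finish near its maximum with probability about $U/\kappa\asymp\delta$.

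\section{Preliminaries}\label{sec:prelim}

We use Chebyshev's bounds $\sum_{q\le z}\Lambda(q)\ll z$ for $z>0$ and $\pi(z)-\pi(z/2)\gg z/\log z$ for $z\ge2$. We also use Mertens' estimates
\[
\sum_{p\le z}\frac1p=\log_2z+O(1),\qquad
\prod_{p\le z}\Bigl(1-\frac1p\Bigr)\asymp\frac1{\log z}\qquad(z\ge2).
\]
For $\beta\ge2\alpha>0$, Chebyshev's bounds on dyadic intervals give
\begin{align}
\sum_{\alpha<q\le\beta}\frac{\Lambda(q)}q&\ll\log(\beta/\alpha),\label{chup}\\
\sum_{\alpha<p\le\beta}\frac{\log p}p&\gg\log(\beta/\alpha)\qquad\text{if }\alpha\ge1.\label{chlow}
\end{align}
In particular, $\sum_{p\le z}(\log p)/p\ll\log z$ for all $z\ge1$. Note that $D(a)$ is a disjoint union of intervals $(\alpha,\beta]$ with $\beta\ge2\alpha$.

\begin{lem}\label{Lbounds}
For all positive integers $a,b$ we have $L(a)\le\log(2a)$ and $L(ab)\le\tau(b)L(a)$.
\end{lem}

\begin{proof}
We have $D(a)\subseteq(y/a,2y]$ and $D(ab)\subseteq\bigcup_{d\mid b}d^{-1}D(a)$.
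\end{proof}

\begin{lem}\label{trunc}
For each $c>0$ we have $S^*(y^c)\asymp_c S(y^c)\asymp_c S(y)$.
\end{lem}

\begin{proof}
Since $S^*(z)\le S(z)$, it suffices to prove that $S(y^A)\ll_{A,c}S^*(y^c)$ for all $A,c>0$. Let $\eps>0$, let $\sum'$ denote a sum over squarefree $a$ with all prime factors in $(w,y^\eps]$, and put $S'=\sum'L(a)/a$. Expanding $\log a=\sum_{p\mid a}\log p$ and using $L(pb)\le2L(b)$ gives
\[
\sideset{}{'}\sum\frac{L(a)\log a}{a}\le 2S'\sum_{p\le y^\eps}\frac{\log p}p\ll\eps S'\log y.
\]
Fix $\eps$ small enough in terms of $c$. The terms with $a>y^c$ then make up at most half of $S'$, so $S'\le2S^*(y^c)$.

Every integer occurring in $S(y^A)$ is the product of an integer occurring in $S'$, a square, and distinct primes from $(y^\eps,y^A]$. The sum of $1/p$ over this interval is at most $\sum_{p\le y^A}(\log p)/(\eps p\log y)\ll A/\eps$. By Lemma \ref{Lbounds},
\[
S(y^A)\le S'\sum_{b\ge1}\frac{\tau(b^2)}{b^2}\prod_{y^\eps<p\le y^A}\Bigl(1+\frac2p\Bigr)\ll_{A,c}S'.\qedhere
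\]
\end{proof}

To turn sums over $a$ into integrals, cut $(0,\infty)$ into consecutive intervals of length $1/p$, one for each prime $p>w$ in increasing order. Let $p(s)$ be the prime whose interval contains $s$. By Mertens' estimate $s=\log_2p(s)-U+O(1)$, so there is an absolute constant $C$ with
\begin{equation}\label{ps}
C^{-1}e^{U+s}\le\log p(s)\le Ce^{U+s}.
\end{equation}
For $\bs\in(0,\infty)^k$ put $a(\bs)=p(s_1)\cdots p(s_k)$. If $a\in\cR_w$ has $k$ prime factors, counted with multiplicity, then
\begin{equation}\label{vol}
\frac1{k!}\Vol\{\bs\in(0,\infty)^k:a(\bs)=a\}\le\frac1a,
\end{equation}
with equality when $a$ is squarefree.

\begin{lem}\label{shift}
Fix $n\ge1$ and $t_n>0$. Let $(t_1,\ldots,t_{n-1})$ be uniformly distributed subject to $0<t_1<\cdots<t_n$, and define $Z_j$ by \eqref{Z}. If $F:\RR^n\to\RR$ is continuous and $F(z_1+c,\ldots,z_n+c)=F(z_1,\ldots,z_n)+c$ identically, then
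\[
\EE\bigl[F(Z_1,\ldots,Z_n)-F(Z_0,\ldots,Z_{n-1})\bigr]=\frac{Z_n}n.
\]
\end{lem}

\begin{proof}
Put $t_0=0$. The $n$ gaps $t_j-t_{j-1}$ are uniformly distributed among positive vectors with sum $t_n$, so the increments $Z_j-Z_{j-1}$ are exchangeable. Hence $(Z_1-Z_1,\ldots,Z_n-Z_1)$ has the same law as $(Z_0,\ldots,Z_{n-1})$. The left side therefore equals $\EE Z_1=Z_n/n$.
\end{proof}

\begin{lem}\label{Q}
The quantity $x\delta Q/\log^2y$ has the order of magnitude stated in Theorem \ref{main}.
\end{lem}

\begin{proof}
Let $r=2T/\kappa=(1-\delta)\log4$. In case (i) we have $\delta\asymp1$ and $2T\le\kappa$. A Poisson variable is at most its mean with probability $\gg1$: use the central limit theorem when the mean is large, and the value $0$ otherwise. Thus $Q\asymp e^{2T}=\log^2y/\log^2w$.

In case (ii) we have $1<r<\log4$, and
\[
Q=\frac{(2T)^K}{K!}\sum_{i=0}^K r^{-i}\prod_{0\le l<i}\frac{K-l}{\kappa}.
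\]
The product lies between $1-i^2/\kappa$ and $e^{-i(i-1)/(2\kappa)}$. With $h=\min(\sqrt\kappa,1/(r-1))$, it follows that the sum is $\ll h$ and that each term with $0\le i\le h/2$ is $\gg1$. So the sum is $\asymp h\asymp\sqrt\kappa\,B(w,y)$. By Stirling's formula,
\[
\sqrt\kappa\,\frac{(2T)^K}{K!}\asymp(er)^\kappa=(\log y)^{2-\cE+\frac{\log(1-\delta)}{\log2}}.\qedhere
\]
\end{proof}

\section{Local-to-global estimates}\label{sec:local}

The next lemma corresponds to \cite[Lemma 3.1]{F3}, but holds in the whole range of Theorem \ref{main}.

\begin{lem}\label{HL}
We have
\[
H(x,y,2y;\cR_w)-H(x/2,y,2y;\cR_w)\gg\frac{xS(y)}{\log^2y}\gg H(x,y,2y;\cR_w).
\]
\end{lem}

\begin{proof}
For the lower bound, consider the integers $n=ampp'\in(x/2,x]$ with
\[
a\in\cR_w,\quad a\le y^{1/3},\qquad m\in\cR_{2y},\quad m\le x^{1/6},\qquad p\in D(a).
\]
Either $a=1$ or $a>w\ge4$, and in both cases $4aw\le y$. Either $m=1$ or $m>y$, and in both cases $my^2\le x$. Therefore
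\[
p>\frac ya>w,\qquad p'>\frac{x}{2amp}\ge\frac{x}{4amy}\ge w.
\]
Thus $n\in\cR_w$, and $n$ has a divisor $dp\in(y,2y]$ with $d\mid a$.

The same display shows that $p'>\max(4,x^{1/6}/4)\ge x^{1/12}$, so a given $n$ allows at most $12$ values of $p'$. These determine the other factors: $m$ is the part of $n/p'$ composed of primes $>2y$, and $p$ is the largest prime factor of $ap$, since $p>y/a>a$. Counting the primes $p'$ by Chebyshev's bound, we find that the number of such $n$ is
\[
\gg\frac{x}{\log x}\sum_m\frac1m\sum_a\frac1a\sum_{p\in D(a)}\frac1p.
\]
The sum over $p$ is $\gg L(a)/\log y$ by \eqref{chlow}, and
\[
\sum_m\frac1m\ge\prod_{p\le2y}\Bigl(1-\frac1p\Bigr)\sum_{l\le x^{1/6}}\frac1l\gg\frac{\log x}{\log y}.
\]
This gives $\gg xS^*(y^{1/3})/\log^2y$ integers, and Lemma \ref{trunc} yields the lower bound.

For the upper bound we may discard the integers $n\le x^{3/4}$, because $S(y)\gg1$. Suppose that $n\in\cR_w\cap(x^{3/4},x]$ has a divisor $d\in(y,2y]$. Then $n/d>x^{1/4}/2\ge x^{1/8}$, so
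\[
\log y\log x\ll\log d\,\log(n/d)=\sum_{q_1\mid d}\ \sum_{q_2\mid n/d}\Lambda(q_1)\Lambda(q_2).
\]
For each pair $q_1,q_2$ write $n=q_1q_2am$, where $a$ is composed of primes in $(w,2y]$ and $m$ of primes in $(2y,x]$. The integer $d/q_1$ divides $am$ and is at most $2y$, so it divides $a$. Hence $q_1\in D(a)$. Summing over $n$, we see that the number of these $n$ is
\begin{align*}
&\ll\frac1{\log x\log y}\sum_{a,m}\ \sum_{q_1\in D(a)}\Lambda(q_1)\sum_{q_2\le x/(amq_1)}\Lambda(q_2)\\
&\ll\frac x{\log x\log y}\sum_m\frac1m\sum_a\frac1a\sum_{q_1\in D(a)}\frac{\Lambda(q_1)}{q_1}.
\end{align*}
The innermost sum is $\ll L(a)$ by \eqref{chup}, and the sum over $m$ is $\ll\log x/\log y$ by Mertens' estimate. The total is $\ll xS(2y)/\log^2y$, and $S(2y)\le S(y^2)\ll S(y)$ by Lemma \ref{trunc}.
\end{proof}

\section{Proof of Theorem \ref{main}: lower bounds}\label{sec:lower}

Here we prove that $S(y)\gg\delta Q$. If $T<1$, then $\delta Q\le e^2\ll S(y)$. So assume that $T\ge1$.

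\begin{lem}\label{lowerk}
Let $0\le k\le K$, and let $s_1,\ldots,s_k$ be independent and uniform on $(0,T]$. Then
\[
\EE L(a(\bs))\gg2^k\max\Bigl(0,\ \log2-\frac T{k+1}\Bigr).
\]
\end{lem}

\begin{proof}
Let $t_1<\cdots<t_k$ be the $s_i$ in increasing order, put $t_{k+1}=T$, and define $Z_j$ by \eqref{Z}. For $I\subseteq\{1,\ldots,k\}$ put $d_I=\prod_{i\in I}p(s_i)$, and let $W$ count the pairs $(I,J)$ with $1/2<d_I/d_J<2$. The function $g=\sum_I\one_{(y/d_I,2y/d_I]}$ vanishes outside $D(a(\bs))$, and satisfies
\[
\int g(t)\,\frac{dt}t=2^k\log2,\qquad \int g(t)^2\,\frac{dt}t\le W\log2.
\]
By the Cauchy--Schwarz inequality, $L(a(\bs))\ge4^k(\log2)/W$.

Divide $(0,T]$ into $\lceil T\rceil$ equal cells, whose length is between $1/2$ and $1$, and condition on the cell containing each $s_i$. The $s_i$ remain independent, and each is uniform on its cell. Relabel them so that the right endpoints of their cells satisfy $c_1\le\cdots\le c_k$. Then $t_j\le c_j$ for $1\le j\le k$.

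There are $2^k$ pairs with $I=J$, and $2^{k+j-1}$ pairs whose symmetric difference has largest element $j$. Take a pair of the second kind, and fix all the variables except $s_j$. The pair is counted by $W$ only if $p(s_j)$ lies in a certain interval $(\alpha,4\alpha)$. Each possible value $p$ of $p(s_j)$ has probability at most $2/p$, and satisfies $\log p\gg e^{U+c_j}$ by \eqref{ps}. So, by \eqref{chup}, the pair is counted with probability
\[
\ll e^{-U-c_j}\sum_{\alpha<p\le4\alpha}\frac{\log p}p\ll e^{-U-c_j}.
\]
The conditional mean of $W$ is thus $\ll2^k(1+e^{-U}\sum_j2^je^{-c_j})$. Apply Jensen's inequality to $1/W$, use $2^je^{-c_j}\le e^{Z_j}$, and average over the cells. This gives
\begin{equation}\label{second}
\EE L(a(\bs))\gg2^k\,\EE\Bigl[\Bigl(1+e^{-U}\sum_{j=1}^ke^{Z_j}\Bigr)^{-1}\Bigr].
\end{equation}

Put $\Sigma=e^{Z_0}+\cdots+e^{Z_k}$. We have $Z_{k+1}\le Z_k+\log2$, and also $Z_{k+1}\le U+\log2$ because $k\le\kappa$. Hence both $1$ and $e^{-U}\Sigma$ are at most $2e^{-Z_{k+1}}\Sigma$, and
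\[
\frac4{1+e^{-U}\Sigma}\ge\frac{e^{Z_{k+1}}}{\Sigma}
\ge\log\Bigl(1+\frac{e^{Z_{k+1}}}{\Sigma}\Bigr)
\ge\log\sum_{j=1}^{k+1}e^{Z_j}-\log\sum_{j=0}^{k}e^{Z_j}.
\]
By Lemma \ref{shift} with $n=k+1$ and $F=\log(e^{z_1}+\cdots+e^{z_n})$, the right side has mean $Z_{k+1}/(k+1)=\log2-T/(k+1)$. The lemma now follows from \eqref{second}.
\end{proof}

If $s\le T$, then $p(s)\le y^C$ by \eqref{ps}. Writing $\theta_k=(2T)^k/k!$, we deduce from Lemma \ref{trunc}, \eqref{vol} and Lemma \ref{lowerk} that
\[
S(y)\gg S(y^C)\gg\sum_{k=0}^K\theta_k\max\Bigl(0,\ \log2-\frac T{k+1}\Bigr).
\]
For $k=K$ the maximum is at least $\log2-T/\kappa=\delta\log2$. For $k+1\ge3T/2$ it is at least $\log2-2/3\gg\delta$. Every other index $k$ satisfies $k<K$ and $\theta_k\le\frac34\theta_{k+1}$, so these other indices contribute at most $\frac34Q$ to $Q=\sum_{k\le K}\theta_k$. Therefore $S(y)\gg\delta Q$.

\section{Proof of Theorem \ref{main}: upper bounds}\label{sec:upper}

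It remains to prove that $S(y)\ll\delta Q$. Given $0<t_1<t_2<\cdots$, define $Z_j$ by \eqref{Z} and put
\[
M_0=1,\qquad M_k=\min\bigl(1,e^{U-Z_1},\ldots,e^{U-Z_k}\bigr).
\]
In the probabilities and expectations of this section, the $t_j$ are the points of a Poisson process of rate $2$ on $(0,\infty)$, and $N$ is the number of them in $(0,T]$. Since $Q=e^{2T}\PR(N\le K)$, the next two lemmas give the required bound.

\begin{lem}\label{sizebias}
We have $S(y)\ll e^{2T}\EE M_N$.
\end{lem}

\begin{proof}
Let $\Omega_k$ be the set of $\bs\in(0,\infty)^k$ with $e^{s_1}+\cdots+e^{s_k}\le e^T$. By \eqref{ps}, it contains every $\bs$ with $a(\bs)\le y^{1/C}$. Lemma \ref{trunc} and the case of equality in \eqref{vol} give
\[
S(y)\ll S^*(y^{1/C})\le\sum_{k\ge0}\frac1{k!}\int_{\Omega_k}L(a(\bs))\,d\bs,
\]
the term $k=0$ being $L(1)$. For positive $\xi_1,\ldots,\xi_k$ we have
\[
\sum_{\sigma}\prod_{j=1}^k\frac{\xi_{\sigma(j)}}{\xi_{\sigma(1)}+\cdots+\xi_{\sigma(j)}}=1,
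\]
where $\sigma$ runs over the permutations of $\{1,\ldots,k\}$. Indeed, if the indices are drawn without replacement, with probabilities proportional to the $\xi_i$, then the summand is the chance of drawing $\sigma(k),\ldots,\sigma(1)$ in that order. Insert this identity, with $\xi_i=e^{s_i}$, into the integral. Since $\Omega_k$ and $a(\bs)$ are symmetric, all $k!$ terms contribute equally, and
\begin{equation}\label{biased}
S(y)\ll\sum_{k\ge0}\int_{\Omega_k}L(a(\bs))\prod_{j=1}^k\frac{e^{s_j}}{e^{s_1}+\cdots+e^{s_j}}\,d\bs.
\end{equation}

Now substitute $t_j=\log(e^{s_1}+\cdots+e^{s_j})$. This maps $\Omega_k$ injectively into the region $0<t_1<\cdots<t_k\le T$. Its Jacobian matrix is triangular, and the determinant is exactly the product in \eqref{biased}. By Lemma \ref{Lbounds} and \eqref{ps}, we have $L(a(\bs))\le2^k$ and, for $1\le j\le k$,
\[
L(a(\bs))\le2^{k-j}\log\bigl(2p(s_1)\cdots p(s_j)\bigr)\ll2^{k-j}e^{U+t_j}=2^ke^{U-Z_j}.
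\]
Therefore
\[
S(y)\ll\sum_{k\ge0}2^k\int_{0<t_1<\cdots<t_k\le T}M_k\,d\bt=e^{2T}\EE M_N.\qedhere
\]
\end{proof}

\begin{lem}\label{walk}
We have $\EE M_N\ll\delta\,\PR(N\le K)$.
\end{lem}

\begin{proof}
The steps of the walk $Z_j$ are independent and identically distributed, with mean $\log2-\frac12>0$. So $M_k$ decreases to $0$ almost surely, and
\begin{equation}\label{telescope}
M_N=\sum_{k\ge1}(M_{k-1}-M_k)\one_{t_k>T}.
\end{equation}
Put
\[
\Delta_k=\max(Z_1,\ldots,Z_k)-\max(Z_0,\ldots,Z_{k-1}),
\]
which is nonnegative when $Z_k>U$. If $M_k<M_{k-1}$, then $Z_k$ exceeds $U$ and all the earlier $Z_j$. In that case $M_k=e^{U-Z_k}$, $M_{k-1}\le e^{\Delta_k}M_k$ and $\Delta_k\le Z_k-Z_{k-1}\le\log2$. So in all cases
\[
M_{k-1}-M_k\le2\Delta_k\,e^{U-Z_k}\one_{Z_k>U}.
\]
Given $t_k$, the earlier points are distributed as in Lemma \ref{shift}. Taking $F=\max$ there gives $\EE[\Delta_k\mid t_k]=Z_k/k$. Hence, by \eqref{telescope},
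\[
\EE M_N\le2\,\EE\sum_{k\ge1}\frac{Z_k}k\,e^{U-Z_k}\one_{Z_k>U,\ t_k>T}.
\]
In each nonzero term we have $k\log2=Z_k+t_k>U+T$. Also $Z_k\ll Ue^{(Z_k-U)/2}$, since $U>0.3$. With $f(z)=e^{-z/2}\one_{z>0}$, it follows that
\[
\EE M_N\ll\delta\,\EE\sum_{k>N}f(Z_k-U).
\]
The Poisson process starts afresh at time $T$. Thus $Z_{N+j}-U=Z_j'-(\kappa-N)\log2$ for $j\ge1$, where $Z'$ is a copy of $Z$ independent of $N$. Consequently
\begin{equation}\label{MG}
\EE M_N\ll\delta\,\EE\,G\bigl((\kappa-N)\log2\bigr),
\qquad G(b):=\EE\sum_{j\ge1}f(Z_j-b).
\end{equation}

We have $\EE e^{-Z_j/2}=\rho^j$, where $\rho=2^{-1/2}\,\EE e^{t_1/2}=4/(3\sqrt2)<1$. This gives $G(b)\le e^{b/2}/(1-\rho)$. Restarting the walk at the first $j\ge1$ with $Z_j>b$ gives also $G(b)\le1/(1-\rho)$. So $G(b)\ll\min(1,e^{b/2})$, and \eqref{MG} yields
\[
\EE M_N\ll\delta\Bigl(\PR(N\le K)+\sum_{i\ge1}2^{-i/2}\,\PR(N=K+i)\Bigr).
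\]
Since $2T/(K+1)\le\log4$, we have $\PR(N=K+i)\le(\log4)^i\,\PR(N=K)$. As $\log4<\sqrt2$, the last sum is $\ll\PR(N=K)$, and the lemma follows.
\end{proof}

This establishes \eqref{SQ}. Together with Lemmas \ref{Q} and \ref{HL}, it proves Theorem \ref{main}.

\end{document}
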